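\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=3.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Half-planes and McMullen maps]{Half-planes and the basin of infinity of McMullen maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qiu, Wang and Yin proved that for $n\geq3$ the immediate basin of
infinity of $z^n+\lambda/z^n$ is a Jordan domain, unless the Julia set
is a Cantor set. In this article we give a short proof of their
theorem. It needs no invariant graph: the puzzle pieces are pullbacks
of overlapping half-annuli, and one construction serves for all
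parameters. A brief supplement extends the theorem to $n=2$.
\end{abstract}

\maketitle

\section{Introduction}

Proofs of local connectivity in complex dynamics usually come down to
showing that a nested sequence of domains shrinks to a point. When a
critical point is recurrent, the standard tool is the puzzle of
Branner, Hubbard and Yoccoz \cite{BH,H,M2}. A puzzle is cut out by an
invariant graph. For a polynomial, external rays supply such a graph.
For a rational map it has to be built by hand, as Roesch did for cubic
Newton maps \cite{R}, and this can be a large part of the work.

This article concerns the McMullen maps
$$f_\lambda(z)=z^n+\lambda/z^n .$$
Let $B_\lambda$ be the immediate basin of the superattracting fixed
point $\infty$. Our purpose is to reprove the main theorem of
\cite{QWY}, which answered a question of Devaney.

\begin{thm}[Qiu--Wang--Yin]\label{main}
Let $n\geq3$ and $\lambda\in\C$. Unless the Julia set of $f_\lambda$ is
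a Cantor set, $\partial B_\lambda$ is a Jordan curve.
\end{thm}

The proof in \cite{QWY} builds its graphs from Devaney's cut rays
\cite{D}, which are Jordan curves meeting the Julia set in Cantor sets.
A graph with a non-degenerate critical annulus is found by separate
arguments for $n=3$, $n=4$ and $n\geq5$. Non-renormalizable maps are
then handled by tableaux and modified pieces. Renormalizable maps
require straightening, curves that separate the small Julia sets from
$\partial B_\lambda$, and a distortion criterion. Positive parameters
are treated on their own, and geometrically finite maps are referred to
\cite{TY}.

We start instead from an elementary observation: each component of the
preimage of a half-plane lies in a sector of angle $2\pi/n$. It follows
that pullbacks of half-annuli are nested, and that \emph{all} the
annuli between them are non-degenerate. These pullbacks overlap, but a
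short form of Yoccoz's argument still shows that they shrink to points,
except over one cycle of continua. By rotational symmetry, each of
these continua contains at most one prime end impression of
$B_\lambda$. Such an impression is periodic, and Montel's theorem shows
that it is a point. None of the constructions in the previous paragraph
is used. Besides textbook material, we quote only the fact that the
Julia set is a Cantor set when the critical values lie in $B_\lambda$.

The method of \cite{QWY} does not apply to $n=2$. Gao, Yang and Zeng
\cite{GYZ} describe this case as open, and settle it for postcritically
finite maps. With one more lemma, and a known result on semi-hyperbolic
maps when $\lambda<0$, we obtain:

\begin{thm}\label{two}
Theorem \ref{main} also holds for $n=2$.
\end{thm}

Several ideas below are borrowed. The sectors between the critical rays
come from the work of Devaney and his coauthors \cite{D,DLU}. Summing
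moduli over a tree in which each piece has two children is the argument
of Branner--Hubbard and Yoccoz; see \cite{M2}, where thickened pieces
also appear, and \cite{KL} for children of pieces. The construction in
Lemma \ref{nice} is Rivera-Letelier's construction of nice sets
\cite{RL}; see also \cite{Do}. Lemma \ref{point} adapts the classical
proof that periodic rays land \cite[\S18]{M1}. Symmetry is used to pass
from local connectivity to the Jordan property in an argument of
Devaney reproduced in \cite[\S7.4]{QWY}, and in \cite[\S2]{GYZ}.

Here is the plan of the article.

Section 2 fixes the notation.

Section 3 constructs the overlapping puzzle and its fibers.

Section 4 shows that the fibers are points, with one kind of exception.

Section 5 proves Theorem \ref{main}.

Section 6, which is not needed for Theorem \ref{main}, proves Theorem
\ref{two}.

\section{Preliminaries and Notations}

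For $\lambda=0$ the boundary of the basin is the unit circle. So we fix
$\lambda\neq0$ and $n\geq2$, and write $f=f_\lambda$ and $B=B_\lambda$.

A \emph{disk} is a simply connected hyperbolic domain. A
\emph{half-plane} always means an open half-plane bounded by a line
through $0$. A \emph{pullback of order} $k\geq0$ of a domain $U$ is a
component of $f^{-k}(U)$; it is mapped properly onto $U$ by $f^k$. If a
disk contains at most one critical value of a rational map, then each
component of its preimage is a disk, on which the map is conformally
equivalent to some $z\mapsto z^d$.

Put $\omega=e^{\pi\ii/n}$, choose $c$ with $c^{2n}=\lambda$, and put
$v=2c^n$. Then
\begin{equation}\label{cosh}
f(\omega z)=-f(z),\qquad f(ce^{\zeta/n})=v\cosh\zeta .
\end{equation}
In particular $\omega B=B$. The critical points are $0$, $\infty$ and
the points $\omega^jc$, and the critical values are $\infty$ and
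$\pm v$. The \emph{critical ray} $\ell_j=\omega^jc\cdot(0,\infty)$ is
mapped onto the \emph{slit} $(-1)^jv\cdot[1,\infty)$.

If $v\in B$, then the Julia set is a Cantor set \cite{DLU}. We
therefore work under the following assumption.

\medskip
\noindent\textbf{Hypothesis:} \textit{$\pm v\notin B$.}
\medskip

Let $B_0$ be a small round neighborhood of $\infty$, and $B_k$ its
pullback of order $k$ containing $\infty$. These domains increase to
$B$. The map $f:B_{k+1}\to B_k$ is branched only over $\infty$, so by
induction $B_{k+1}$ is a disk containing just one preimage of $\infty$.
Hence $0\notin B$, and since $0$ is in the Fatou set,
$0\notin\overline B$. Thus $\infty$ is the only critical point in $B$,
and the B\"ottcher map is a conformal isomorphism
$\phi:B\to\{|z|>1\}\cup\{\infty\}$ with $\phi(z)/z\to1$ at $\infty$
\cite[\S9]{M1}. Uniqueness of the Riemann map gives
$\phi(\omega z)=\omega\phi(z)$.

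On $\HH=\{\theta+\ii s;\ \theta\in\R,\ s>0\}$ define
$\Psi(\theta+\ii s)=\phi^{-1}(e^{s+2\pi\ii\theta})$. Then
$$\Psi(\zeta+1)=\Psi(\zeta),\qquad
\Psi(\zeta+\tfrac1{2n})=\omega\Psi(\zeta),\qquad
f(\Psi(\zeta))=\Psi(n\zeta).$$
The \emph{external ray} of angle $\theta$ is
$R(\theta)=\Psi(\theta+\ii(0,\infty))$. The \emph{impression}
$I(\theta)$ is the set of limit points of $\Psi(\zeta)$ as
$\zeta\to\theta$ in $\HH$. It is a compact connected subset of
$\partial B$, and $f(I(\theta))\subset I(n\theta)$. The impressions
cover $\partial B$.

Finally, fix an annulus $A=\{1/\rho<|z|<\rho\}$, with $\rho$ so large
that
\begin{equation}\label{annulus}
f^{-1}(\overline A)\subset A\qquad\text{and}\qquad
\Psi(\R+\ii(0,1])\subset A .
\end{equation}
Let $K=\bigcap_{k\geq0}f^{-k}(A)$. This set is disjoint from $B$.

\section{A Puzzle with Overlapping Pieces}

\subsection{Preimages of half-planes}

\begin{lem}\label{half}
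Let $H$ be a half-plane and $X$ a component of $f^{-1}(H)$. Then for
some $i$, either $X$ lies strictly between $\ell_i$ and $\ell_{i+1}$,
or $\overline X\cap\C^*$ lies strictly between $\ell_{i-1}$ and
$\ell_{i+1}$.
\end{lem}

\begin{proof}
If $v\in\partial H$, then $H$ misses both slits, so $X$ misses all the
critical rays. Otherwise $\overline H$ misses one of the slits, so the
connected set $\overline X\cap\C^*$ misses every second critical ray.
\end{proof}

\subsection{The pieces}

Suppose $n\geq3$. Partition $\C^*$ into the $2n$ sectors
$$S_j=\{z;\ j\pi/n\leq\arg(z/c)<(j+1)\pi/n\},$$
and let $H_j\supset S_j$ be the half-plane with the same bisector as
$S_j$. Because $3\pi/n\leq\pi$, the half-plane $H_j$ contains the open
sector between $\ell_{j-1}$ and $\ell_{j+2}$. This is our only use of
the assumption $n\geq3$.

A \emph{piece of depth} $k$ is a pullback of order $k$ of one of the
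half-annuli $H_j\cap A$. There are finitely many pieces of each depth,
and they overlap. If $f^k(x)\in S_j\cap A$, we write $P_k(x)$ for the
pullback of order $k$ of $H_j\cap A$ that contains $x$. Thus
$f(P_{k+1}(x))=P_k(f(x))$.

\begin{pro}\label{puzzle}
The following statements hold with $L=2$.

{\rm(P1)} Multiplication by $\omega$ permutes the pairs $(S_j,H_j)$.
Each component of the preimage of any half-plane lies in some $H_j$.

{\rm(P2)} If $Q$ and $Q'$ are intersecting pieces, possibly equal, of
depths at least $k+L$, then $\overline{Q'}\subset P_k(x)$ for every
$x\in Q$.
\end{pro}

\begin{proof}
(P1) follows from the definitions and Lemma \ref{half}. By induction on
the depth, it implies that every piece lies in a half-plane.

Let $Q$ be a piece of positive depth and $x\in Q\cap S_j$. Then
$\overline Q\subset A$ by \eqref{annulus}, and Lemma \ref{half} places
$\overline Q$ strictly between $\ell_{j-1}$ and $\ell_{j+2}$. So
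$\overline Q\subset P_0(x)$. Pulling back by $f^k$, we get
\begin{equation}\label{star}
\overline Q\subset P_k(x)\quad\text{whenever $x\in Q$ and $Q$ has depth
at least $k+L/2$.}
\end{equation}
To prove (P2), take $y\in Q\cap Q'$. By \eqref{star}, the piece
$P_{k+L/2}(y)$ contains $Q\cup Q'$. In particular it contains $x$, so
its closure lies in $P_k(x)$, again by \eqref{star}.
\end{proof}

From here to the end of Section 5, we use only that finitely many sets
$S_j\subset H_j$ partition $\C^*$, and that the half-planes $H_j$
satisfy (P1) and (P2) for some $L$.

Since every piece lies in a half-plane, no piece contains both $v$ and
$-v$. By induction, all pieces are disks. By (P1) and \eqref{cosh},
multiplication by $\omega$ permutes the pieces of each depth, and
$P_k(\omega x)=\omega P_k(x)$.

\subsection{Fibers}

The \emph{fiber} of a point $x\in K$ is $F(x)=\bigcap_{k\geq0}P_k(x)$.

\begin{lem}\label{fiber}
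1. The fiber $F(x)$ is compact and connected. Any neighborhood of it
contains all sufficiently deep pieces that meet it.

2. A set that lies in pieces of arbitrarily large depth is contained in
the fiber of each of its points. Consequently the fibers partition $K$,
multiplication by $\omega$ permutes them, and $f$ maps each fiber into a
fiber.

3. The preimage of a fiber is a finite union of fibers.
\end{lem}

\begin{proof}
1. By (P2), $F(x)$ is the decreasing intersection of the continua
$\overline{P_{kL}(x)}$. So any neighborhood of it contains some
$P_k(x)$. A piece of depth at least $k+L$ that meets $F(x)$ meets
$P_{k+L}(x)$, and hence lies in $P_k(x)$.

2. This is (P2) with $Q=Q'$.

3. By 2, $f^{-1}(F(y))$ is a union of fibers. Let $f(z)\in F(y)$. For
each $k$ there is $x\in f^{-1}(y)$ with $z\in P_{k+1}(x)$. The same $x$
occurs for infinitely many $k$, and then $z\in F(x)$ by 2.
\end{proof}

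\section{Shrinking of the Pieces}

This section is devoted to the following result.

\begin{pro}\label{shrink}
Suppose that $x\in K$ and that $F(x)$ is not a point. Then there is a
finite union of fibers $E$, with $\pm v\in E$ and $f(E)\subset E$, such
that the orbit of $x$ enters $E$.
\end{pro}

\subsection{Degrees and moduli}

To have a single critical value in $\C^*$, we identify $z$ with $-z$
throughout this section. In the coordinate $u=z^2$ the map $f$ becomes
$$g(u)=w+(u^n-\lambda)^2/u^n,\qquad\text{where } w=v^2=4\lambda .$$
Squaring is injective on each piece, and $P_k(-x)=-P_k(x)$. So pieces
and fibers descend to conformal copies in the $u$-plane, where (P2) and
Lemma \ref{fiber} hold for $g$. We keep the notation $P_k$, $F$ and $K$.
Pullbacks are now taken under $g$, and we abbreviate $y_k=g^k(y)$ for
any point $y$.

The only critical value of $g$ in $\C^*$ is $w$, and all its preimages
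are double. Hence \emph{a pullback of order one of a disk
$U\subset\C^*$ is a disk, which covers $U$ with degree two if $w\in U$
and with degree one otherwise.} In particular, the degree $d_k(x)$ of
$g^k$ on $P_k(x)$ is given by
\begin{equation}\label{degree}
\log_2 d_k(x)=\#\{i;\ 1\leq i\leq k,\ w\in P_{k-i}(x_i)\}.
\end{equation}

\begin{lem}\label{sum}
If $x\in K$ and $\sum_k1/d_k(x)=\infty$, then $F(x)=\{x\}$.
\end{lem}

\begin{proof}
For each of the finitely many pairs $(P_0(y),P_L(y))$, fix a smooth
function with compact support in $P_0(y)$ that equals $1$ on
$\overline{P_L(y)}$. Let $C$ bound the Dirichlet integrals of these
functions. Take the one for $y=x_k$ and compose it with
$g^k|_{P_k(x)}$. The result has compact support in $P_k(x)$, equals $1$
on $\overline{P_{k+L}(x)}$, and has Dirichlet integral at most
$Cd_k(x)$. So the annulus between $\partial P_k(x)$ and
$\overline{P_{k+L}(x)}$ has modulus at least $1/(Cd_k(x))$.

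As $k$ runs through a residue class modulo $L$, these annuli are
disjoint and nested around $F(x)$. For some class the sum of their
moduli diverges. By Gr\"otzsch's inequality, $F(x)$ is a point
\cite[Appendix B]{M1}.
\end{proof}

We say that a point $y$ \emph{approaches} $w$ if $w\in K$ and the orbit
of $y$ visits each $P_l(w)$ infinitely often.

\subsection{A nice disk and its children}\label{recurrent}

In this subsection we assume that $w$ approaches $w$, and that
$w_p\notin F(w)$ for all $p\geq1$. We first find a disk around $w$
whose pullbacks, unlike the pieces, are nested or disjoint.

\begin{lem}\label{nice}
There are an integer $M$ and a disk $V$, with $w\in V\subset P_M(w)$,
such that for every $y\in P_M(w)$, each pullback of $P_M(y)$ of
positive order that meets $V$ is contained in $V$.
\end{lem}

\begin{proof}
The fibers $F(w_k)$, $k\geq1$, are disjoint from $F(w)$. By Lemma
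\ref{fiber} we can choose $m$ so that $P=P_m(w)$ is disjoint from
$g^k(P)=P_{m-k}(w_k)$ for $0<k<3L$. Put $M=m+2L$. Then every pullback
of $P$ of positive order that meets $P$ is a piece of depth at least
$M+L$.

Let $U=P_{m+L}(w)\subset P$ and $O_N=\bigcup_{k=0}^Ng^{-k}(U)$. We
claim that each component of $O_N$ lies in a pullback of $P$. This is
clear for $N=0$. If it holds for $N$, then each component of
$g^{-1}(O_N)$ lies in a pullback of $P$ of positive order. When the
component meets $U$, this pullback has depth at least $M+L$, so it lies
in $P$ by (P2). Thus the component of $O_{N+1}=U\cup g^{-1}(O_N)$ that
contains $U$ lies in $P$. The other components of $O_{N+1}$ are
components of $g^{-1}(O_N)$, and the claim follows.

The orbit of $w$ returns to $U$, so $w$ belongs to the increasing union
$O=\bigcup_Ng^{-1}(O_N)$. Let $V'$ be the component of $O$ containing
$w$. Each point of $V'$ lies with $w$ in a component of some
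$g^{-1}(O_N)$, hence in a piece of depth at least $M+L$. So
$V'\subset P_M(w)$ by (P2). Let $V$ be the union of $V'$ and its bounded
complementary components. This is a disk, and it still lies in the disk
$P_M(w)$.

A connected subset of $O$ lies either in $V'$ or in one complementary
component of $V'$. So if it meets $V$, it lies in $V$. This applies to
the pullbacks in the statement, since $P_M(y)\subset U$ by (P2).
\end{proof}

Call a pullback of $V$ \emph{critical} if it contains $w$. Lemma
\ref{nice} has three consequences.

\smallskip
(a) \emph{If pullbacks $Q,Q'$ of $V$ of orders $k\leq k'$ intersect,
then $Q'\subset Q$.} This is clear if $k=k'$. Otherwise $g^k(Q')$ meets
$V$ and lies in a pullback of $P_M(w)$ of positive order, so
$g^k(Q')\subset V$.

\smallskip
(b) \emph{If $y$ approaches $w$, then its orbit visits each critical
pullback $Q$ infinitely often.} Let $k$ be the order of $Q$, and choose
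$t>k$ with $w_t\in P_M(w)$. Then $g^k(P_{M+t}(w))$ is a pullback of
$P_M(w_t)$ of positive order that contains $w_k\in V$. So it lies in
$V$, and $P_{M+t}(w)\subset Q$.

\smallskip
(c) \emph{Let $Q$ be a critical pullback, $e\geq1$ the least integer
with $y_e\in Q$, and $Q'$ the pullback of $Q$ of order $e$ containing
$y$. Then $g^i(Q')\cap Q=\emptyset$ for $0<i<e$. Hence $g^e:Q'\to Q$ has
degree two, with critical value $w$.} This follows from (a), because
$g^i(Q')$ contains the point $y_i\notin Q$.

\smallskip
A \emph{child} of a critical pullback $Q$ is a pullback $Q'\ni w$ of
$Q$, of some order $s\geq1$, such that $w\notin g^i(Q')$ for $0<i<s$.
It covers $Q$ with degree two. It also determines $Q$, which is its
first forward image containing $w$.

\begin{lem}\label{children}
Every critical pullback $Q$ has at least two children.
\end{lem}

\begin{proof}
Let $r$ be the first return time of $w$ to $Q$. By (c), the pullback
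$Q_1\ni w$ of $Q$ of order $r$ is a child, and
\begin{equation}\label{away}
g^i(Q_1)\cap Q=\emptyset\qquad\text{for } 0<i<r .
\end{equation}
By (a), $Q_1\subset Q$. Let $h$ be the degree two map $g^r:Q_1\to Q$.

Suppose that $w_{jr}\in Q_1$ for all $j$. Then every $h^{-j}(Q)$
contains $w$ and $w_r$. It is connected, by induction, because $w$ has
only one preimage under $h$. So it lies in a piece of depth at least
$jr$. This gives $w_r\in F(w)$, contrary to our assumption.

Let $j\geq1$ be the least integer with $w_{jr}\notin Q_1$. By
\eqref{away}, the first returns of $w$ to $Q$ occur at the times
$r,2r,\dots,jr$. Let $s$ be the next return time, and $Q_2\ni w$ the
pullback of $Q$ of order $s$. We show that $Q_2$ is a child.

If not, then $w\in g^i(Q_2)$ for some $0<i<s$. By (a),
$w_i\in g^i(Q_2)\subset Q$, so $i=lr$ with $1\leq l\leq j$. Therefore
$Z=g^{jr}(Q_2)$ contains $w_{(j-l)r}\in Q_1$. Since $g^{s-jr}(Z)=Q$,
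\eqref{away} forces $s-jr\geq r$. Then $Z\subset Q_1$ by (a). This is
impossible, because $Z$ contains $w_{jr}$.
\end{proof}

\subsection{Proof of Proposition \ref{shrink}}

There are three cases. In the first and the third we show that
$\sum1/d_k(x)=\infty$, so Lemma \ref{sum} rules them out.

\medskip
\textbf{Case 1: $x$ or $w$ does not approach $w$.}
We show that $d_k(x)$ is bounded. If $w\notin K$, this follows from
\eqref{degree}, since deep pieces do not contain $w$. Otherwise choose
$m$ so that the orbit of $x$ or that of $w$ visits $P_m(w)$ only
finitely often. Let $i_1<\dots<i_q$ be the indices in \eqref{degree}
with $k-i\geq m+L$. By (P2), the corresponding pieces lie in $P_m(w)$.
So $P_m(w)$ contains all the points $x_{i_a}$ and all the points
$w_{i_a-i_1}$. This bounds $q$ independently of $k$, and
$d_k(x)\leq2^{q+m+L}$.

\medskip
\textbf{Case 2: $w\in K$ and $w_p\in F(w)$ for some $p\geq1$.}
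Let $E=F(w)\cup\dots\cup F(w_{p-1})$, so that $g(E)\subset E$. It
suffices to show that the orbit of $x$ enters $E$, for then the
preimage of $E$ in the $z$-plane is the required set.

By Lemma \ref{fiber}, $E'=g^{-1}(E)\setminus E$ is also a finite union
of fibers. By the same lemma there is $m$ such that, among the pieces
of depth at least $m$, those meeting $E$ are disjoint from those
meeting $E'$.

If $P_m(x_k)$ misses $E$, then so do all its pullbacks, and
$d_{k+m}(x)\leq2^m$. By Lemma \ref{sum} this happens only finitely
often. So $P_m(x_k)$ meets $E$ for all $k\geq k_0$, say. Suppose that
$l\geq m$ and that $P_l(x_k)$ meets $E$ for all $k\geq k_0$. Then
$P_{l+1}(x_k)$, which is mapped onto $P_l(x_{k+1})$, meets $E\cup E'$.
It intersects $P_m(x_k)$, so it misses $E'$ and meets $E$. By
induction, $P_l(x_{k_0})$ meets $E$ for every $l\geq m$. Hence
$F(x_{k_0})$ meets $E$, and $x_{k_0}\in E$.

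\medskip
\textbf{Case 3: $x$ and $w$ approach $w$, and $w_p\notin F(w)$ for all
$p\geq1$.}
Now Section \ref{recurrent} applies. For a pullback $Q$ of $V$, write
$\deg Q$ for its degree over $V$. By Lemma \ref{children}, for each $j$
there are at least $2^j$ critical pullbacks of degree $2^j$. So
$\sum1/\deg Q=\infty$, where the sum is over critical pullbacks.

When $x_t\in V$, let $V_t$ be the pullback of $V$ of order $t$
containing $x$. Let $Q$ be a critical pullback of order $k$, and
$e\geq1$ the first time at which $x_e\in Q$, which exists by (b). Then
$\deg V_{e+k}=2\deg Q$ by (c). As $k$ increases, $Q$ shrinks and $e$
does not decrease, so the times $e+k$ are distinct. Hence
$\sum_t1/\deg V_t=\infty$.

Finally, let $t<t'$ be consecutive times at which the orbit of $x$
visits $V$, and put $Y=P_{M+t'}(x)$. For $i<t'$ the set $g^i(Y)\ni x_i$
is a pullback of $P_M(x_{t'})$ of positive order. By Lemma \ref{nice},
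it lies in $V$ for $i=t$, and it misses $V$ for $t<i<t'$. So
$Y\subset V_t$ and
$$d_{M+t'}(x)\leq2^{M+1}\deg V_t .$$
Summing the reciprocals over $t$ gives $\sum1/d_k(x)=\infty$.
\hfill$\Box$

\section{The boundary $\partial B_\lambda$}

We show that the impressions are pairwise distinct points.

\begin{lem}\label{inside}
Every impression is contained in a fiber.
\end{lem}

\begin{proof}
Since $\phi(z)/z\to1$ at $\infty$, there is $s_0$ such that each curve
$\Psi(\theta+\ii[s_0,\infty))$ lies in a half-plane. By (P1) and
induction, each curve $\Psi(\theta+\ii[n^{-k}s_0,\infty))$, $k\geq1$,
lies in some $H_j$. For a given $\theta$, the same $j$ occurs for
infinitely many $k$, so $R(\theta)\subset H_j$. By \eqref{annulus},
$\Psi(\theta+\ii(0,1])$ therefore lies in a piece of depth $0$. By
compactness, there is $\varepsilon>0$ such that each arc
$\Psi([\theta-\varepsilon,\theta+\varepsilon]+\ii)$ also lies in a piece
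of depth $0$.

Now consider the rectangle
$$T_k=[\theta-\varepsilon n^{-k},\theta+\varepsilon n^{-k}]
+\ii(0,n^{-k}].$$
Pulling back by $f^k$, we see that $\Psi$ maps the top side of $T_k$
into a piece of depth $k$, and likewise each vertical segment of $T_k$.
By (P2), $\Psi(T_k)\subset P_{k-L}(z)$, where
$z=\Psi(\theta+\ii n^{-k})$. So
$I(\theta)\subset\overline{\Psi(T_k)}\subset P_{k-2L}(z)$. As $k\geq2L$
is arbitrary, Lemma \ref{fiber} applies.
\end{proof}

\begin{lem}\label{distinct}
If $I(\theta)$ and $I(\theta')$ lie in the same fiber, then
$\theta=\theta'$ in $\R/\Z$.
\end{lem}

\begin{proof}
Suppose not. The impressions $I(n\theta)$ and $I(n\theta')$ also share a
fiber, and multiplication by $n$ multiplies distances up to $1/(2n)$ in
$\R/\Z$ by $n$. So we may assume that $1/(2n)<\theta'-\theta\leq1/2$.
Then
\begin{equation}\label{link}
\theta<\theta+\tfrac1{2n}<\theta'<\theta'+\tfrac1{2n}<\theta+1 .
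\end{equation}
Let $F$ be the common fiber. It lies in a half-plane, so
$F\neq-F=\omega^nF$. Hence the fibers $F$ and $\omega F$ are disjoint.
Both miss $B$, so
$$X=R(\theta)\cup F\cup R(\theta')\quad\text{and}\quad
\omega X=R(\theta+\tfrac1{2n})\cup\omega F\cup R(\theta'+\tfrac1{2n})$$
are disjoint closed connected subsets of $\C$.

The component of $\C\setminus\omega X$ containing $X$ is open. So it
contains a simple curve that agrees with $R(\theta)$ near one end and
with $R(\theta')$ near the other. Adding $\infty$ gives a Jordan curve.
By \eqref{link}, the two rays of $\omega X$ reach $\infty$ on opposite
sides of this curve. This contradicts the connectedness of $\omega X$.
\end{proof}

\begin{lem}\label{point}
Every impression is a point.
\end{lem}

\begin{proof}
Suppose that $I(\theta)$ is not a point. Then no $I(n^k\theta)$ is a
point. By Lemma \ref{inside} and Proposition \ref{shrink}, one of them
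lies in a finite union of fibers $E$ with $\pm v\in E$ and
$f(E)\subset E$. By Lemmas \ref{inside} and \ref{distinct}, only
finitely many angles in $\R/\Z$ have impressions that meet $E$. So we
may assume that $\theta$ is periodic, say $N\theta\equiv\theta$ modulo
$1$ with $N=n^p$, $p\geq1$. We may also choose $\delta\in(0,1)$ such
that $I(\theta+t)\cap E=\emptyset$ for $0<|t|\leq\delta$.

Put $\Sigma=\{\zeta\in\HH;\ \delta/N\leq|\zeta|\leq\delta\}$ and
$\Psi_k(\zeta)=\Psi(\theta+N^{-k}\zeta)$, so that
$f^{pk}\circ\Psi_k=\Psi_0$. We claim that
\begin{equation}\label{small}
\diam\Psi_k(\Sigma)\to0\qquad\text{as } k\to\infty .
\end{equation}

Each $\zeta_0\in\overline\Sigma$ is the center of a round disk $\Delta$
such that $\Psi_0(\Delta\cap\HH)$ is relatively compact in a disk
$W\subset A\setminus E$. Indeed, if $\zeta_0\in\HH$, take for $W$ a
small disk in $B$. If $\zeta_0$ is real, take a deep piece containing
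$I(\theta+\zeta_0)$. The critical values of $f^{pk}$ lie in
$E\cup\{\infty\}$, and $\Delta\cap\HH$ is connected. So there is an
inverse branch $h_k:W\to A$ of $f^{pk}$ with $\Psi_k=h_k\circ\Psi_0$ on
$\Delta\cap\HH$. The maps $h_k$ form a normal family. Any limit maps the
open set $\Psi_0(\Delta\cap\HH)$ into $\partial B$, which has no
interior, and is therefore constant. Hence
$\diam\Psi_k(\Delta\cap\HH)\to0$. Finitely many of the disks $\Delta$
cover the connected set $\Sigma$, and \eqref{small} follows.

Let $z\in I(\theta)$. The sets $\theta+N^{-k}\Sigma$ fill a half-disk
centered at $\theta$, so by \eqref{small} a subsequence of the sets
$\Psi_k(\Sigma)$ converges to $z$. Each of these sets contains the point
$\Psi_k(\ii\delta/N)$ and its image $\Psi_k(\ii\delta)$ under $f^p$.
Thus $f^p(z)=z$. So the connected set $I(\theta)$ is finite, which is a
contradiction.
\end{proof}

\noindent\textit{Proof of Theorem \ref{main}.}
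By Lemma \ref{point}, $\phi^{-1}$ extends continuously to the unit
circle and maps it onto $\partial B$. By Lemmas \ref{inside} and
\ref{distinct}, the extension is injective on the circle. Hence
$\partial B$ is a Jordan curve. \hfill$\Box$

\section{The case $n=2$}

For $n=2$ we define the pieces from the eight pairs
\begin{align*}
S_j&=\{z;\ j\pi/4\leq\arg(z/c)<(j+1)\pi/4\},\\
H_j&=\{z;\ (j-1)\pi/4<\arg(z/c)<(j+3)\pi/4\}.
\end{align*}
The open sector between $\ell_{i-1}$ and $\ell_{i+1}$ is $H_{2i-1}$, so
(P1) holds by Lemma \ref{half}.

\begin{lem}\label{wide}
If $n=2$ and $\lambda\notin(-\infty,0)$, then {\rm(P2)} holds for some
$L$.
\end{lem}

\begin{proof}
Call a piece \emph{wide} if its closure meets both of the lines $v\R$
and $\ii v\R$. For $z=ce^{(s+\ii t)/2}$, formula \eqref{cosh} reads
\begin{equation}\label{parts}
f(z)/v=\cosh s\cos t+\ii\sinh s\sin t .
\end{equation}
So the ray $\arg(z/c)=j\pi/4$ is mapped into $v\R$ for even $j$, and
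into $\ii v\R$ for odd $j$. Let $Q$ be a piece of positive depth such
that $f(Q)$ is not wide. Then $\overline Q$ lies in an open quadrant
$(j-1)\pi/4<\arg(z/c)<(j+1)\pi/4$. Hence $Q$ is not wide either, and
$\overline Q\subset P_0(x)$ for all $x\in Q$. It is therefore enough to
bound the depth of wide pieces. Indeed, \eqref{star} then holds for
some even $L$, and (P2) follows as before.

For a wide piece $Q$ of positive depth, let $\pi/2+\gamma(Q)$ be the
angle of the smallest closed sector at $0$ that contains $Q$. By Lemma
\ref{half}, $0\leq\gamma(Q)<\pi/2$. Fix $\kappa<1$ such that
$|\tanh s|\leq\kappa$ for all $z\in A$.

Let $Q$ be a wide piece of depth at least $2$. Then $f(Q)$ is wide; put
$\gamma=\gamma(f(Q))$. The closure of $f(Q)$ meets $v\R$. So after
multiplying $Q$ by a power of $\omega=\ii$, we may assume that
$|\arg(f(z)/v)|\leq\pi/2+\gamma$ on $Q$. Then $Q$ misses $\ell_{\pm1}$,
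and after replacing it by $-Q$ if necessary, $|t|<\pi$ on $Q$. Now
\eqref{parts} gives $-\cos t\leq\kappa\tan\gamma\,|\sin t|$, and so
\begin{equation}\label{narrow}
2|\arg(z/c)|=|t|\leq\pi/2+\arctan(\kappa\tan\gamma)\qquad\text{on } Q .
\end{equation}
In particular $\tan\gamma(Q)\leq\kappa\tan\gamma(f(Q))$. There are
finitely many pieces of depth $1$, so $\gamma(Q)\to0$ as the depth of
the wide piece $Q$ tends to infinity.

Suppose that there are wide pieces of arbitrarily large depth. By
\eqref{narrow}, the perpendicular lines $v\R$ and $\ii v\R$ both make an
angle of at most $\pi/4$ with $\ell_0$. Both angles must then equal
$\pi/4$. Since $v/c=2c$, this means that $\lambda=c^4<0$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{two}.}
If $\lambda\notin(-\infty,0)$, then (P1) and (P2) hold, and the proof of
Theorem \ref{main} applies unchanged.

Let $\lambda<0$. Then $v$ is imaginary and $f(\pm v)$ is real. The
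circle $\R\cup\{\infty\}$ is invariant, while the critical points
$\omega^jc$ lie on the diagonals. So these points are not recurrent.
Moreover a parabolic cycle, which must attract a critical orbit, would
be real. But $f$ maps each of the two sectors $|\arg(\pm z)|<\pi/4$
conformally onto the complement of the slits in $\C$, a disk that
contains both sectors. By the Schwarz lemma, all real cycles are
repelling.

Thus $f$ is semi-hyperbolic: it has no parabolic cycle and no recurrent
critical point in its Julia set. The Fatou components of such a
rational map are John domains \cite{Mih}, and a simply connected John
domain has locally connected boundary \cite{NV}. So $\phi^{-1}$ extends
continuously to the unit circle. The proof of Lemma \ref{distinct},
with a common landing point in place of the fiber $F$, shows that the
extension is injective. \hfill$\Box$

\end{document}
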